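# Two-Loop Corrections Odd in the Velocity to W-Pair Production in Electron-Positron Collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-loop electroweak correction to the total cross-section for $e^+e^-\to W^+W^-$ splits into terms even and odd in the $W$ velocity $\beta$. The odd part was known at its leading order, $\alpha^2/\beta$. We determine it through order $\alpha^2\beta$, in the narrow-width limit that underlies the double-pole approximation. It equals the one-loop cross-section reweighted with the Coulomb factor, plus a vacuum-polarization term, plus a remainder $K\alpha^2\beta$ with $K$ given in closed form. In the Standard Model $K=-54.8$, mostly because the $W$ pair can annihilate after it has been produced. The remainder lowers the cross-section by $0.10\%$ at 170 GeV, ten times the accuracy required for future $e^+e^-$ colliders.

## 1 Introduction

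The LEP 2 four-fermion report [1] assigned to the $W$-pair cross-section $\sigma_{WW}$ a theoretical uncertainty of $0.7\%$, $0.5\%$ and $0.4\%$ at 170, 180 and 200 GeV. These figures rested on one-loop corrections in the double-pole approximation (DPA). The complete one-loop calculation for $e^+e^-\to4f$ has since been done [2], and the threshold region has been treated in an effective theory [3]. Next-to-leading logarithms from initial-state radiation (ISR) [4] and mixed QCD–electroweak corrections [5] are also available.

A threshold scan at FCC-ee calls for an accuracy of about $0.01\%$ [6], and hence for two-loop electroweak corrections. Their threshold expansion starts with double Coulomb exchange, of order $\alpha^2/\beta^2$ [7]. Actis, Beneke, Falgari and Schwinn calculated the terms of order $\alpha^2/\beta$ [8], and the prospects for higher orders are surveyed in Ref. [6]. We know of no calculation of the order $\alpha^2\beta$.

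That order can be reached because terms odd in $\beta$ never involve the hard two-loop amplitude. The goals of this paper are:

a) to identify all two-loop contributions that are odd in $\beta$;

b) to show which of them follow from the one-loop cross-section;

c) to calculate the others through $O(\alpha^2\beta)$.

The tools are standard: the threshold expansion [9], potential non-relativistic QED [10], and the description of annihilation by an absorptive contact interaction [11]. The product of a Coulomb factor and a one-loop correction is familiar at leading order in $\beta$ [8, 12]. Ultrasoft corrections and logarithmic potentials also enter top-pair production at third order [13].

Section 2 states the result. Section 3 sets up the expansion, and Sect. 4 contains the calculation. Numbers, checks and remaining uncertainties are collected in Sect. 5, and conclusions in Sect. 6.

## 2 The W-pair cross-section

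### 2.1 Definitions

We consider unpolarized beams and sum over $W$ spins and all accompanying radiation. The $W$ bosons are treated as stable. This defines the term of order $(\Gamma_W/M_W)^0$ in the four-fermion cross-section, in which non-factorizable corrections cancel [14]. As usual in on-shell calculations, absorptive parts due to the decay $W\to f\bar f'$ are discarded. They are proportional to $\Gamma_W/M_W$ and belong to the intrinsic error of the DPA.

All fermions except the top quark are massless, apart from $m_e$ in ISR. Quark mixing is neglected. We write
$$M=M_W,\quad c_w^2=1-s_w^2=\frac{M^2}{M_Z^2},\quad g^2=\frac{4\pi\alpha}{s_w^2},\quad \beta=\sqrt{1-\frac{4M^2}{s}},\quad p=\frac{\sqrt s}{2}\beta .$$

Let $\sigma_{WW}=\sigma_B+\sigma^{(1)}+\sigma^{(2)}+\dots$. Each ratio $\sigma^{(k)}/\sigma_B$ is a series in powers of $\beta$, with logarithms. *Even* and *odd* refer to these powers. At one loop the odd part is
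$$\sigma^{(1)}_{\rm odd}=C(\beta)\,\sigma_B,\qquad C(\beta)=\frac{\pi\alpha(1+\beta^2)}{2\beta}.\tag{1}$$
In $C$ we use the $\overline{\rm MS}$ coupling $\alpha(\mu)$ of QED with the light fermions, for which
$$N=\sum_f N_c^fQ_f^2=\frac{20}{3}.$$

We denote by $d\sigma^{(1)}_{\rm even}$ the known one-loop correction [15], virtual plus real, with the term (1) removed. It is taken differential in the velocity $\beta'$ of the final $W$ bosons in their own centre-of-mass frame.

### 2.2 The odd part at two loops

The result of this paper is
$$\boxed{\;\sigma^{(2)}_{\rm odd}=\int d\sigma^{(1)}_{\rm even}\,C(\beta')+\sigma_B\left[C(\beta)\,\frac{N\alpha}{3\pi}\Big(\ln\frac{4p^2}{\mu^2}-\frac53\Big)+K\alpha^2\beta+O(\alpha^2\beta^3)\right]}\tag{2}$$
where the error term may contain logarithms, and
$$\begin{aligned}K={}&\frac32-\frac N6(5+2w)+\frac{4}{3s_w^2}\left[c_w^2\Big(\frac52-Ns_w^2\Big)-\frac{9+\xi}{8}\right]\\&-\frac85-\frac{16c_w^2}{5s_w^2}(1-\rho)\Big(1+\frac\rho2+\frac{\rho^2}6\Big)-\frac{18+3\zeta^2}{10s_w^4}.\end{aligned}\tag{3}$$
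The abbreviations are
$$\rho=\frac1{4c_w^2},\qquad\xi=\frac{M^2}{M^2-m_t^2},\qquad\zeta=\frac{M^2}{M^2+m_t^2},$$
$$w=\frac43-\frac83x+\frac92(x^2+y^2),\qquad x=\frac{c_w^2}{4c_w^2-1},\qquad y=\frac{s_w^2}{4c_w^2-1}.\tag{4}$$

The first term of Eq. (2) is obtained by reweighting the events of a one-loop calculation. It is infrared finite, because the weight is continuous in the soft and collinear limits. The constant $K$ does not depend on the Higgs mass.

### 2.3 Input parameter set

For numbers we take the values of Ref. [1]:
$$M=80.350\ {\rm GeV},\quad M_Z=91.1867\ {\rm GeV},\quad m_t=174.17\ {\rm GeV},$$
$$\Gamma_W=2.087\ {\rm GeV},\quad 1/\alpha=131.958 .$$
They give $s_w^2=0.22356$ and $w=1.0126$.

## 3 Dealing with slow W bosons

### 3.1 Momentum regions

Near threshold a loop momentum can be [9]

- hard, $k\sim M$;
- soft, $k\sim M\beta$;
- potential, $k^0\sim M\beta^2$ and $|\mathbf k|\sim M\beta$;
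- ultrasoft, $k\sim M\beta^2$.

Real radiation is ultrasoft. Collinear regions involve only the $e^\pm$ lines and do not resolve the pair, so we count them as part of the production vertex. Ultrasoft photons are defined in Coulomb gauge by an energy cut $\omega<\Lambda$, with $M\beta^2\ll\Lambda\ll M\beta$.

Hard loops give Taylor series in the $W$ momentum $\mathbf p$. Ultrasoft loops and real emission give, in addition, integer powers of the energy $M\beta^2$. After the angular integration both are therefore even in $\beta$. Soft loops are scaleless unless they correct the interaction between the $W$ bosons inside a potential loop.

A potential loop has the measure $d^3k/(k^2-p^2)$. It is odd if its kernel is even in the momenta, up to logarithms. Two potential loops are even, and so is one potential loop with the soft kernel $\alpha^2/(M|\mathbf q|)$.

The odd two-loop terms thus contain exactly one potential loop, combined with one of the following:

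1. a hard correction to the production vertex or to the kernel;
2. a soft correction to the kernel, proportional to $\ln\mathbf q^2$;
3. an ultrasoft photon, real or virtual.

### 3.2 The potential loop

Let $F(\mathbf p)$ be a production amplitude, expanded as a polynomial in $\mathbf p$. Let $\mathcal M(\mathbf p,\mathbf k)$ be the invariant $W^+W^-$ scattering kernel, a matrix in spin space. With $\mathbf q=\mathbf p-\mathbf k$, the loop gives
$$\delta F(\mathbf p)=\frac1{2\sqrt s}\int\frac{d^3k}{(2\pi)^3}\,\frac{\mathcal M(\mathbf p,\mathbf k)F(\mathbf k)}{k^2-p^2-i0}.\tag{5}$$
Numerator terms containing $k^2-p^2$ cancel the propagator and leave scaleless integrals. This removes retardation and all off-shell terms. Hence Eq. (5) holds to all orders in $\beta$ with the on-shell kernel.

**The pole term** of Eq. (5) is $i\beta/(16\pi)$ times the angular average of $\mathcal MF$. A Hermitian kernel leaves the norm of $F$ unchanged at first order, whatever the phases in $F$. Only the absorptive part contributes:
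$$\frac{\delta\sigma}{\sigma_B}=-\frac{\beta}{8\pi}\,\langle{\rm Im}\,\mathcal M\rangle ,\tag{6}$$
where the expectation value is taken in the produced state.

**The principal value** follows from one integral. For a solid harmonic $\mathcal Y_l$ define
$${\rm PV}\!\int\frac{d^3k}{(2\pi)^3}\frac{\mathcal Y_l(\mathbf k)}{(\mathbf q^2)^\nu\,(k^2-p^2)}=J_l(\nu)\,\mathcal Y_l(\mathbf p).$$
In position space, with spherical Bessel functions $j_l$ and $y_l$, this is a Weber–Schafheitlin integral:
$$\begin{aligned}J_l(\nu)&=-\frac{\Gamma(\frac32-\nu)\,p}{4^\nu\pi^{3/2}\Gamma(\nu)}\int_0^\infty dr\,r^{2\nu-1}j_l(pr)\,y_l(pr)\\&=\frac{(2p)^{2-2\nu}}{16p}\,\frac{\tan\pi(\nu-1)}{\pi(\nu-1)}\,\frac{\Gamma(l+\nu)\,\Gamma(2-\nu)}{\Gamma(\nu)\,\Gamma(l+2-\nu)}.\end{aligned}\tag{7}$$
It converges for $\frac12<\nu<\frac32$ and is continued analytically elsewhere. Logarithms are obtained by differentiating with respect to $\nu$. We need four cases:
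$$\begin{array}{lll}\text{polynomial}&\to\ 0,&\\ 1/\mathbf q^2&\to\ 1/(16p)&\text{for every }l,\\ \ln\mathbf q^2/\mathbf q^2&\to\ (\ln4p^2-2l)/(16p)&\text{for }l=0,1,\\ \ln\mathbf q^2&\to\ p/4&\text{for }l=0.\end{array}\tag{8}$$

The second line has an important consequence. Take $\mathcal M=\mathcal N(\mathbf p,\mathbf k)/\mathbf q^2$ with polynomial $\mathcal N$. Modulo $k^2-p^2$, the product $\mathcal NF$ is a sum of solid harmonics in $\mathbf k$, and all of them get the same factor. The principal value is therefore $\mathcal N(\mathbf p,\mathbf p)F(\mathbf p)/(16p)$, so only forward scattering matters.

For photon exchange the forward numerator is $4\pi\alpha(2s-4M^2)$ times the unit matrix in spin space. Thus
$$\delta F\big|_{\rm PV}=\tfrac12\,C(\beta)\,F\tag{9}$$
for every polynomial $F$. The $Z$, Higgs, quartic and $s$-channel kernels are polynomials and give nothing. For the Born amplitude, Eq. (9) yields Eq. (1).

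A kernel $\mathcal M=A_L\ln\mathbf q^2$ acting on an S-wave gives, by the last line of Eq. (8),
$$\delta\sigma/\sigma_B=A_L\,\beta/8 .\tag{10}$$

### 3.3 The Born amplitude

Let $\mathbf n$ be the electron direction and $\mathbf j\perp\mathbf n$ the unit vector along the $e^+e^-$ current. Let $\mathbf e_{1,2}$ be the rest-frame polarizations of $W^\mp$. In units $M=1$ the polarization four-vectors are $(\pm\mathbf p\cdot\mathbf e_{1,2},\,\mathbf e_{1,2})$ to first order in $\mathbf p$. Define
$$\begin{aligned}A&=(\mathbf j\cdot\mathbf e_1)(\mathbf n\cdot\mathbf e_2)+(\mathbf j\cdot\mathbf e_2)(\mathbf n\cdot\mathbf e_1),\\ B&=2(\mathbf p\cdot\mathbf e_1)(\mathbf j\cdot\mathbf e_2)+2(\mathbf p\cdot\mathbf e_2)(\mathbf j\cdot\mathbf e_1)-(\mathbf e_1\cdot\mathbf e_2)(\mathbf j\cdot\mathbf p).\end{aligned}$$

Neutrino exchange gives $(1+2\mathbf n\cdot\mathbf p)A-B$. For left-handed electrons the $s$-channel adds $B$ times
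$$\frac{2M^2(s-2s_w^2M_Z^2)}{s(s-M_Z^2)}=1-x\qquad\text{at }s=4M^2 .$$
For right-handed electrons it gives $yB$. Up to phases,
$$F_L=\sqrt2g^2\big[(1+2\mathbf n\cdot\mathbf p)A-xB\big],\qquad F_R=\sqrt2g^2\,yB.\tag{11}$$

The tensor in $A$ is symmetric and traceless, so at threshold the pair has $l=0$ and total spin $S=2$. Summing over spins and averaging over the direction of $\mathbf p$,
$$|A|^2\to2,\quad|2\mathbf n\cdot\mathbf p\,A|^2\to\tfrac83p^2,\quad2\mathbf n\cdot\mathbf p\,A^*B\to\tfrac83p^2,\quad|B|^2\to9p^2 .$$
The P-wave fraction of $\sigma_B$ is therefore $w\beta^2+O(\beta^4)$, with $w$ as in Eq. (4). At threshold $\sum|F_L|^2=4g^4$.

## 4 Two-loop corrections

### 4.1 Hard corrections and initial-state radiation

The hard one-loop production amplitude is polynomial in $\mathbf p$. The same is true, in the rest frame of the pair, of the amplitude for emitting a photon from the beams or from the production vertex. By Eq. (9), a potential loop multiplies the corresponding cross-sections by $C(\beta')$. These contributions are part of the first term in Eq. (2). Radiation from the $W$ lines is treated in Sect. 4.4.

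The hard one-loop kernel is a polynomial plus a pole in $\mathbf q^2$. The forward residue of the pole is fixed by the charge. By Sect. 3.2, corrections to the magnetic moment, the quadrupole moment, the charge radius and the real contact interactions all drop out. Only the absorptive part is left.

### 4.2 Annihilation of the pair

Equation (6) and the optical theorem give
$$\frac{\delta\sigma}{\sigma_B}=-\frac\beta{16\pi}\sum_X\int d\Phi_X\,\overline{|T(W^+W^-\to X)|^2}\,,\tag{12}$$
for a pair at rest with $S=2$. By rotational invariance we may average over its five spin states, which is indicated by the bar.

The open channels are $f\bar f$, $\gamma\gamma$, $\gamma Z$ and $\gamma H$. The last one vanishes at tree level, since the pair is even under charge conjugation and $\gamma H$ is odd. No $s$-channel diagram contributes for $J=2$.

**Fermions.** Every left-handed fermion with a massless isospin partner has the threshold amplitude of Sect. 3.3. Hence $\overline{|T|^2}=4g^4/5$, and $\int d\Phi=1/(8\pi)$. There are 18 such fermions, counting colours. For the three $b$ quarks the exchanged top quark has $t=-M^2$, which multiplies the amplitude by $\zeta$. Thus
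$$K_{f\bar f}=-\frac{18+3\zeta^2}{10s_w^4}.\tag{13}$$

**Vector bosons.** Let both $W$ bosons have momentum $P=(M,\mathbf 0)$. Their spin state is a symmetric traceless tensor $h^{ij}$, and we write $(uv)_h=u^ih^{ij}v^j$.

The photon has polarization $a$ and three-momentum $\mathbf k$. The second boson $V$ has polarization $b$, mass $m_V$ and coupling $g_V$, equal to $e$ or $gc_w$. Put
$$\rho_V=\frac{m_V^2}{4M^2},\qquad D=2M^2(1-\rho_V),\qquad|\mathbf k|=M(1-\rho_V).$$

A $W$ with polarization $\epsilon$ emits a boson $(k,a)$ through the vertex
$$2(P\cdot a)\,\epsilon^\nu+2(k\cdot\epsilon)\,a^\nu-(a\cdot\epsilon)(P+k)^\nu .$$
In unitary gauge, each of the two exchange diagrams has denominator $-D$ and numerator
$$3D(ab)_h+8(P\cdot b)(ak)_h-8(P\cdot a)(bk)_h-4(kk)_h\,a\cdot b .$$
The quartic vertex adds $-2(ab)_h$. The sum is
$$T=-8eg_V\left[(ab)_h+\frac{2(P\cdot b)(ak)_h-2(P\cdot a)(bk)_h-(kk)_h\,a\cdot b}{D}\right].\tag{14}$$
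It vanishes when $a$ is replaced by the photon momentum, as it must.

Let $h_m$ be the components of $h$ with respect to the axis $\mathbf k$. The six polarization states come in pairs, with
$$\frac{|T|}{8eg_V}=|h_{\pm2}|,\qquad\sqrt{\frac{\rho_V}2}\,|h_{\pm1}|,\qquad\frac{\rho_V}{\sqrt6}\,|h_0| .$$
Averaging, $|h_m|^2\to1/5$, gives
$$\sum\overline{|T|^2}=\frac{128}5e^2g_V^2\Big(1+\frac{\rho_V}2+\frac{\rho_V^2}6\Big).$$
The phase space is $1/(16\pi)$ for $\gamma\gamma$ and $(1-\rho)/(8\pi)$ for $\gamma Z$. Therefore
$$K_{\gamma\gamma}=-\frac85,\qquad K_{\gamma Z}=-\frac{16c_w^2}{5s_w^2}(1-\rho)\Big(1+\frac\rho2+\frac{\rho^2}6\Big).\tag{15}$$

### 4.3 Long-range forces

Terms in the kernel that are non-analytic in $\mathbf q^2$ require two massless particles in the $t$-channel. These are two photons or a light fermion pair.

**Two photons.** With non-relativistic normalization, the one-loop scattering amplitude of two unit charges of mass $M$ contains the spin-independent term $-\frac73\alpha^2\ln\mathbf q^2/M^2$ [16]. The spin-dependent logarithms carry further powers of momentum.

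The only additional operator of order $1/M^2$ for spin 1 is the electric quadrupole. It is traceless in spin and drops out of the S-wave average. Thus $A_L=-28\alpha^2/3$, and Eq. (10) gives
$$K_{2\gamma}=-\frac76 .\tag{16}$$

**Vacuum polarization.** Here the one-photon kernel is needed to relative order $\beta^2$. Let $\mathbf P$ be the average of the incoming and outgoing momenta of one $W$. Expanding the $WW\gamma$ vertex gives the current
$$\begin{aligned}\frac{\Gamma^0}{\sqrt s}&=\mathbf e\cdot\mathbf e'-\frac{(\mathbf q\cdot\mathbf e)(\mathbf q\cdot\mathbf e')}{2M^2}+\frac{(\mathbf P\cdot\mathbf e)(\mathbf q\cdot\mathbf e')-(\mathbf q\cdot\mathbf e)(\mathbf P\cdot\mathbf e')}{2M^2},\\ \boldsymbol\Gamma&=2\mathbf P\,(\mathbf e\cdot\mathbf e')+2\big[\mathbf e\,(\mathbf q\cdot\mathbf e')-\mathbf e'(\mathbf q\cdot\mathbf e)\big].\end{aligned}$$

Spin-orbit terms vanish on an S-wave, and on a P-wave they first contribute at $O(\alpha^2\beta^3)$. The traceless part of $q^iq^j$ turns the S-wave into a D-wave, whose interference with the Born amplitude is of that order too. We may therefore drop the spin-orbit terms and set $q^iq^j\to\mathbf q^2\delta^{ij}/3$. This gives
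$$\mathcal M_\gamma=4\pi\alpha\left[\frac{2s-4M^2}{\mathbf q^2}-\Big(\frac43+1+\frac83\,\mathbf S_1\cdot\mathbf S_2\Big)\right].\tag{17}$$
The three contact terms come from the charge radii, the convection currents and the magnetic moments. For $S=2$ one has $\mathbf S_1\cdot\mathbf S_2=1$, and they add up to 5.

The fermion bubble multiplies Eq. (17) by $\frac{N\alpha}{3\pi}\big(\ln\frac{\mathbf q^2}{\mu^2}-\frac53\big)$. We apply Eq. (8) to the pole term, with P-wave fraction $w\beta^2$, and Eq. (10) to the contact term:
$$\frac{\delta\sigma}{\sigma_B}=C(\beta)\frac{N\alpha}{3\pi}\Big(\ln\frac{4p^2}{\mu^2}-\frac53-2w\beta^2\Big)-\frac56N\alpha^2\beta .$$
This contains the second term of Eq. (2), together with
$$K_{\rm vp}=-\frac N6(5+2w).\tag{18}$$

**Weak coupling of the fermion pair.** The pair can also attach to one $W$ at short distance. The spin-independent amplitude for a soft fermion $f$ to scatter off a $W^+$ at rest is
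$$-2M\,\bar f\gamma^0\left[\frac{e^2Q_f}{\mathbf q^2}+\frac{g^2}{M_Z^2}\big(T^3_fP_L-s_w^2Q_f\big)-\frac{g^2}{2M^2}\,\xi_fT^3_fP_L\right]f .$$
The three terms come from the exchange of a photon, a $Z$ and the isospin partner of $f$. Here $\xi_b=\xi$, and $\xi_f=1$ for all other fermions.

The spin-dependent part of the contact term involves the spatial current. It is suppressed by $\beta$ and changes parity, so it first contributes at $O(\alpha^2\beta^3)$. Of the remaining terms only the vector current mixes with the photon. Its short-distance coupling is
$$\lambda_f=\frac{g^2}{M^2}\left[c_w^2\Big(\frac{T_f^3}2-s_w^2Q_f\Big)-\frac{\xi_fT^3_f}4\right].$$

The bubble between the two $W$ bosons is then
$$\mathcal M=4M^2\sum_fN_c^f\Big(\frac{e^2Q_f}{\mathbf q^2}+\lambda_f\Big)^2\,\frac{\mathbf q^2\ln\mathbf q^2}{12\pi^2}.$$
The term without $\lambda_f$ is the vacuum polarization already counted. The term in $\lambda_f^2$ is of higher order in $\beta$. The cross term has
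$$A_L=\frac{8\alpha M^2}{3\pi}\sum_fN_c^fQ_f\lambda_f .$$
Now $\sum_fN_c^fQ_fT_f^3=5$, of which the $b$ quarks supply $\frac12$. Equation (10) gives
$$K_{\rm weak}=\frac{4}{3s_w^2}\left[c_w^2\Big(\frac52-Ns_w^2\Big)-\frac{9+\xi}{8}\right].\tag{19}$$

### 4.4 Ultrasoft photons

Photons with $\omega>\Lambda$ produce local operators and contribute to the two-photon logarithm. Both have been counted. For $\omega<\Lambda$ the pair is described by
$$H=\frac{\mathbf p^2}M-\frac\alpha r,\qquad H_I=\frac{2e}M\,\mathbf p\cdot\mathbf A(0).$$

No other multipole is needed:

- The total charge is zero.
- The quadrupole term cancels between the two particles.
- The magnetic coupling is proportional to $\mathbf S_1-\mathbf S_2$. It takes $S=2$ to $S=1$ and cannot interfere with the leading amplitude.

Each dipole vertex costs a factor $\beta$. There are thus two corrections of order $\alpha\beta^2$. One has two dipole vertices. The other has one dipole vertex, an ISR photon and one P-wave source. With a Coulomb exchange, both become $O(\alpha^2\beta)$.

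Let $G(E)=(H-E)^{-1}$ with $E=-\kappa^2/M$, and let $|0\rangle$ be the state at $\mathbf r=0$. The cross-section is proportional to ${\rm Im}\langle0|G|0\rangle$ at $\kappa=-ip$, which at lowest order is $Mp/(4\pi)$. Even powers of $\kappa$ have no imaginary part, and odd powers contribute to $\sigma_{\rm even}$. We therefore need only terms containing $\ln\kappa$.

**The dipole matrix element.** With $\theta=\arctan(k/\kappa)$,
$$\int\frac{d^3l}{(2\pi)^3}\frac{\{1,\ l^i\}}{(\mathbf k-\mathbf l)^2(l^2+\kappa^2)}=\left\{\frac{\theta}{4\pi k},\ \ k^i\,\frac{(k^2-\kappa^2)\theta+k\kappa}{8\pi k^3}\right\}.$$
Consider the transition to a P-wave Coulomb state $|\mathbf k\rangle$. Coulomb exchange before the dipole vertex gives a relative correction $\alpha M\theta/k$. For exchange after the vertex we split the two propagators into partial fractions. One fraction gives $\pi\alpha M/(4k)$ and the Coulomb phase, by Eq. (9). The other gives $-\alpha M[(k^2-\kappa^2)\theta+k\kappa]/(2k^3)$.

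Up to the phase, which cancels below,
$$\begin{aligned}\langle\mathbf k|p^iG|0\rangle&=\frac{Mk^i}{k^2+\kappa^2}\left[1+\frac{\pi\alpha M}{4k}+\frac{\alpha M}2\,\frac{k^2+\kappa^2}{k^3}\,\phi(k/\kappa)\right],\\ \phi(z)&=\arctan z-\frac z{1+z^2}.\end{aligned}\tag{20}$$
Likewise $\langle\mathbf k|p^i|0\rangle=k^i\,[1+\pi\alpha M/(4k)]$.

**Emission and absorption by the pair.** Second-order perturbation theory gives
$$\delta G=\frac{8\alpha}{3\pi M^2}\int_0^\Lambda\omega\,d\omega\,\langle0|G\,p^i\Big[G(E-\omega)-\frac1\omega\Big]p^i\,G|0\rangle .$$
The subtracted term is absorbed in the mass and in the instantaneous magnetic interaction. We insert the states $|\mathbf k\rangle$. With $\Delta=(k^2+\kappa^2)/M\ll\Lambda$, the $\omega$ integral is $-\Delta\ln(\Lambda/\Delta)$. Hence
$$\delta G=-\frac{8\alpha}{3\pi M}\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{k^2+\kappa^2}\ln\frac{M\Lambda}{k^2+\kappa^2}\left[1+\frac{\pi\alpha M}{2k}+\alpha M\,\frac{k^2+\kappa^2}{k^3}\,\phi\right].\tag{21}$$

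The first term in the bracket is the one-loop correction, real and virtual. The second weights each of its $W$-pair states with $C$ at that state's own velocity $k/M$. It belongs to the first term of Eq. (2).

The third term is the remainder. Cut it off at $k=k_{\max}$, with $\kappa\ll k_{\max}\ll\sqrt{M\Lambda}$. Above the cut the exact integrand is a power series in $\kappa$ and produces no $\ln\kappa$. With $k=\kappa z$ and $Z=k_{\max}/\kappa$,
$$\delta G_\phi=-\frac{4\alpha^2\kappa^2}{3\pi^3}\int_0^{Z}dz\,z\,\phi(z)\left[\ln\frac{M\Lambda}{\kappa^2}-\ln(1+z^2)\right].$$

There are two sources of $\ln\kappa$. First,
$$\int_0^Zdz\,z\,\phi(z)=\frac\pi4Z^2-2Z+\frac{3\pi}4+O(1/Z),$$
and the constant gives $-\frac{3\pi}2\ln\kappa$. Second, $z\phi(z)\ln(1+z^2)$ contains $\pi/(2z)$ at large $z$, which gives $+\frac\pi2\ln\kappa$. In the terms proportional to $Z^2$ and $Z$, the $\ln\kappa$ cancels between the two logarithms. Therefore
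$$\delta G_\phi\ \supset\ \frac{4\alpha^2}{3\pi^2}\,\kappa^2\ln\kappa,\qquad{\rm Im}\,\delta G_\phi=\frac{2\alpha^2p^2}{3\pi}.$$
Dividing by $Mp/(4\pi)$,
$$K_{\rm us}=\frac83 .\tag{22}$$

**Initial–final interference.** The beams supply a photon of direction $\hat{\mathbf u}$ and polarization $\boldsymbol\varepsilon$ with amplitude
$$-\frac{2e\;\mathbf n\cdot\boldsymbol\varepsilon^*}{\sqrt{2\omega}\;\omega\,[1-(\mathbf n\cdot\hat{\mathbf u})^2]}.$$
We contract this with $H_I$, sum over polarizations and integrate over $\hat{\mathbf u}$. The result is the operator $-\frac{4\alpha}{\pi M}\,\mathbf n\cdot\mathbf p\int d\omega$. The correction is thus an energy-independent multiple of
$$\int_0^\Lambda d\omega\,\big[U(E,E-\omega)+U(E-\omega,E)\big],\qquad U(E_1,E_2)=\langle0|G(E_1)\,p^i\,G(E_2)\,p^i|0\rangle .$$
By Eq. (20),
$$U=\int\frac{d^3k}{(2\pi)^3}\frac{M^2k^2}{(k^2+\kappa_1^2)(k^2+\kappa_2^2)}\left[1+\frac{\pi\alpha M}{2k}+\frac{\alpha M}2\,\frac{k^2+\kappa_1^2}{k^3}\,\phi(k/\kappa_1)\right].$$

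The second term is again the reweighting. The third is proportional to
$$\int_0^{k_{\max}}\frac{k\,\phi(k/\kappa_1)\,dk}{k^2+\kappa_2^2}=\frac\pi2\left[\ln\frac{k_{\max}}{\kappa_1+\kappa_2}-\frac{\kappa_1}{\kappa_1+\kappa_2}\right],\qquad k_{\max}\to\infty .$$
The sum of the two orderings is a constant minus $\pi\ln(\kappa_1+\kappa_2)$. With $v=\sqrt{\kappa^2+M\Lambda}$,
$$M\int_0^\Lambda d\omega\,\ln\big(\kappa+\sqrt{\kappa^2+M\omega}\big)=M\Lambda\ln(\kappa+v)+\kappa v-\tfrac12(v^2+\kappa^2).$$
This is analytic at $\kappa=0$. The interference therefore leaves no odd remainder.

All three classes of Sect. 3.1 have now been treated. Adding Eqs. (13), (15), (16), (18), (19) and (22) gives Eq. (3), where $\frac32=K_{\rm us}+K_{2\gamma}$.

## 5 Results and comparisons

### 5.1 Numerical results

All numbers below are direct evaluations of the closed formulae.

**Table 1.** Contributions to $K$.

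| Origin | Eq. | Value |
|---|---|---|
| Ultrasoft photons | (22) | $+2.67$ |
| Two-photon exchange | (16) | $-1.17$ |
| Vacuum polarization | (18) | $-7.81$ |
| Weak coupling of fermion pairs | (19) | $-1.83$ |
| $W^+W^-\to\gamma\gamma$ | (15) | $-1.60$ |
| $W^+W^-\to\gamma Z$ | (15) | $-8.88$ |
| $W^+W^-\to f\bar f$ | (13) | $-36.20$ |
| Total | (3) | $-54.82$ |

Annihilation accounts for $85\%$ of the total. The fermionic channel is large because it involves the weak coupling and 18 final states.

**Table 2.** The remainder and the double Coulomb term, relative to $\sigma_B$.

| $\sqrt s$ [GeV] | $\beta$ | $K\alpha^2\beta$ | $\pi^2\alpha^2/(12\beta^2)$ |
|---|---|---|---|
| 165 | 0.227 | $-0.071\%$ | $+0.092\%$ |
| 170 | 0.326 | $-0.103\%$ | $+0.044\%$ |
| 175 | 0.396 | $-0.125\%$ | $+0.030\%$ |
| 180 | 0.451 | $-0.142\%$ | $+0.023\%$ |

Above about 166 GeV the remainder exceeds the double Coulomb term, although it is formally suppressed by three more powers of $\beta$.

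The annihilation term extends directly to the threshold itself, where the width must be kept. Take a contact potential $c\,\delta^3(\mathbf r)$ with $c=-\mathcal M/(4M^2)$. It divides the wave function of the pair by $1+cG_0$, where [3]
$$G_0=-\frac{M^2}{4\pi}\sqrt{-\frac{E+i\Gamma_W}{M}},\qquad E=\sqrt s-2M .$$
The absorptive part of $c$ changes the resonant four-fermion cross-section by the relative amount $2\,{\rm Im}\,c\;{\rm Im}\,G_0$. This is Eq. (12) with
$$\beta\to{\rm Re}\sqrt{(E+i\Gamma_W)/M}.$$
At 161 GeV the effect is $-0.033\%$. With the sensitivity quoted in Ref. [6], this corresponds to about 0.5 MeV in $M_W$, the precision goal of FCC-ee.

### 5.2 Comparisons

- For a Dirac pair produced by a vector current, Eq. (9) gives $\frac12\beta(3-\beta^2)\,C=\frac\alpha\pi\big(\frac34\pi^2+\frac12\pi^2\beta^2-\frac14\pi^2\beta^4\big)$. This is the Coulomb part of Schwinger's one-loop result.
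- At order $\alpha^2/\beta$, Eq. (2) reduces to Coulomb exchange times the hard, soft and vacuum-polarization corrections. This is the structure found in Ref. [8].
- For $\gamma\gamma$, keeping the trace of $h$ adds the spin-0 state, with $\sum|T|^2=24e^4$, to the $128e^4$ of spin 2. The sum gives the known threshold value $\sigma(\gamma\gamma\to W^+W^-)=19\pi\alpha^2\beta/(2M^2)$ [17].
- The ultrasoft remainder is independent of $\Lambda$, and the $\mu$ dependence cancels between Eqs. (1) and (2).

### 5.3 Estimate of theoretical uncertainty

The odd terms omitted from Eq. (2) are suppressed by $\beta^2$ relative to the remainder. With a coefficient of order one, they amount to $0.01\%$ of $\sigma_B$ at 170 GeV and $0.03\%$ at 180 GeV. These are estimates, not bounds. Changing $1/\alpha$ from 132 to 129 moves the remainder by $5\%$ of itself. The expansion should not be used beyond the $Z$-pair threshold at 182 GeV.

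The two-loop correction is not yet complete. We have not calculated the even terms from order $\alpha^2\beta^0$ onwards, which contain the hard two-loop amplitude. Nor have we calculated the finite-width terms that are absent from Ref. [2]. We therefore do not assign a new overall uncertainty to $\sigma_{WW}$.

## 6 Conclusions and outlook

- The odd part of the two-loop $W$-pair cross-section is now known through $O(\alpha^2\beta)$, two powers of $\beta$ beyond Ref. [8]. It requires no two-loop hard amplitude and contains no undetermined constant.
- Apart from a reweighting of the one-loop cross-section and the vacuum-polarization term, it consists of the remainder $-54.8\,\alpha^2\beta$. The remainder is contained neither in the predictions of Ref. [1] nor in the one-loop four-fermion calculation.
- The remainder is $-0.10\%$ at 170 GeV and is dominated by annihilation of the pair. A prediction aiming at $0.01\%$ has to include it.

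Equation (2) also fixes terms that a future complete two-loop calculation must reproduce when expanded around threshold.
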